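\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Un}{\mathrm{U}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Deep degree sequences, swings, and plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\geq 3$ we find the Schur expansion of the plethysms $e_m[e_k]$, asymptotically in $n$, throughout the interior of the polytope of degree sequences of $k$-families on $n$ vertices.
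\begin{enumerate}
\item[$\bullet$] Every partition of $km$ that is not too close to the boundary of the polytope occurs in $e_m[e_k]$. For $k\geq 6$ this covers almost all degree sequences. For $k=2$, in contrast, only vertices of the polytope occur.
\item[$\bullet$] At any fixed relative distance from the boundary, the coefficient of $s_\lambda$ is the number of $k$-families with degree sequence $\lambda$, times an explicit product over pairs of vertices, times $\exp(O(n^{4-k}))$. The last factor has an asymptotic expansion to all orders.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $c_\lambda$ count the $k$-families (simple $k$-uniform hypergraphs) with degree sequence $\lambda$. These numbers and the plethysm coefficients $a_\lambda$ expand one symmetric function in two bases:
$$
\prod_{i_1<\cdots<i_k}(1+x_{i_1}\cdots x_{i_k})=\sum_{m\geq0}e_m[e_k]=\sum_\lambda c_\lambda m_\lambda=\sum_\lambda a_\lambda s_\lambda .
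$$
For graphs, an identity of Littlewood says that $a_\lambda=1$ if $\lambda$ is the degree sequence of a shifted graph, and $a_\lambda=0$ otherwise. For $k\geq3$, Klivans and Reiner \cite{KR} proved that $a_\lambda$ is at least the number of shifted $k$-families with degree sequence $\lambda$, and asked what can be said about the rest of the expansion. An exact answer is unlikely to be simple. Already for $k=3$ it is NP-hard to decide whether $c_\lambda>0$ \cite{DLMO} or whether $a_\lambda>0$ \cite{FI}, and the polytope $D_n(k)$ of degree sequences has holes \cite{Liu}.

The hard instances of \cite{FI} lie on the boundary of $D_n(k)$. This paper deals with the interior, and has two goals.

The first is to decide which $s_\lambda$ occur. Theorem~\ref{thm:positive} says that, outside a boundary layer of polynomially small relative width, the only obstruction is that $k$ must divide $|\lambda|$. For $k\geq6$ it follows that almost every weakly decreasing degree sequence indexes a constituent (Corollary~\ref{cor:almost}).

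The second is to say how often they occur. Theorem~\ref{thm:formula} gives
$$
a_\lambda=c_\lambda\prod_{1\leq i<j\leq n}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i-\lambda_j+w_{ij}}\cdot\exp\big(O(n^{4-k})\big),
$$
where $w_{ij}$ is the expected number of \emph{swings} from $j$ to $i$ in a random family whose expected degree sequence is $\lambda$. Swings are the moves whose absence characterizes shifted families. The formula allows any edge density in $(0,1)$, very unequal degrees, and repeated parts. It has relative error $o(1)$ for $k\geq5$, and a finite number of correction terms achieves this for $k=3,4$ as well.

After the definitions in Section~\ref{sec:definitions}, the results are stated in Section~\ref{sec:results} and reduced to one estimate. Section~\ref{sec:integral} turns that estimate into an integral over the unitary group, which is evaluated in Sections~\ref{sec:near} and~\ref{sec:far}. The main difficulty is that the integral has dimension $n^2$ and oscillates: when $k=3$, its phase can have variance of order $n$.

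\section{Definitions and Preliminaries}\label{sec:definitions}

\subsection{Fractional families}
Throughout, $k\geq3$ is fixed and $n$ is large. The letter $S$ denotes a $k$-subset of $[n]$, with characteristic vector $\chi_S$. For $y\in\R^n$ put $y_S=\sum_{i\in S}y_i$.

\begin{definition}(Deep partitions)
A \emph{fractional $k$-family} is an array $p=(p_S)$ with $0\leq p_S\leq1$. Its degree sequence is $d(p)=\sum_Sp_S\chi_S$, and $D_n(k)$ is the set of all such $d(p)$. Call $p$ \emph{$\eps$-spread} if $\eps\leq p_S\leq1-\eps$ for all $S$.

A partition $\lambda=(\lambda_1,\ldots,\lambda_n)$ is \emph{$\eps$-deep} if $k$ divides $|\lambda|$ and $\lambda=d(p)$ for some $\eps$-spread $p$. The second condition says that $\lambda$ lies in the copy of $D_n(k)$ shrunk about its center by the factor $1-2\eps$.
\end{definition}

\begin{definition}(Swings and covariance)
Given $p$, let $K$ be the random $k$-family that contains each $S$ independently with probability $p_S$. For $i<j$, a \emph{swing from $j$ to $i$} replaces a set $A\cup j\in K$ by $A\cup i\notin K$, where $A$ is a $(k-1)$-set avoiding $i$ and $j$. The expected number of such swings, and the covariance matrix of $d(K)$, are
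$$
w_{ij}=\sum_Ap_{A\cup j}(1-p_{A\cup i}),\qquad \Sigma=\sum_Sp_S(1-p_S)\chi_S\chi_S^T .
$$
When $d(p)=\lambda$ is a partition and $0<p_S<1$ for all $S$, put
$$
M(p)=\frac{k}{\sqrt{(2\pi)^n\det\Sigma}}\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i-\lambda_j+w_{ij}} .
$$
\end{definition}

\begin{definition}(Maximum entropy)
Let
$$
H(p)=-\sum_S\big(p_S\log p_S+(1-p_S)\log(1-p_S)\big).
$$
The \emph{maximum entropy family} of a deep partition $\lambda$ is the unique maximizer of $H(p)$ subject to $d(p)=\lambda$. It satisfies $0<p_S<1$, so Lagrange multipliers give $\beta\in\R^n$ with $p_S=e^{\beta_S}/(1+e^{\beta_S})$.
\end{definition}

\begin{proposition}\label{prop:average}
\begin{enumerate}
\item[(i)] For $y\in\R^n$ one has $\avg_i|y_i|\leq3\avg_S|y_S|$.
\item[(ii)] Let $|z_1|=\cdots=|z_n|=1$ and $z^S=\prod_{i\in S}z_i$. Some $k$th root of unity $\zeta$ satisfies $\avg_i|z_i-\zeta|^2\leq C_k\avg_S|z^S-1|^2$.
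\item[(iii)] If $\lambda$ is $\eps$-deep, its multipliers satisfy $\max_i|\beta_i|\leq C_{k,\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\bar y=\avg_iy_i$. Averaging $y_i-y_j=y_{A\cup i}-y_{A\cup j}$ gives $\avg_i|y_i-\bar y|\leq2\avg_S|y_S|$. Also $k\bar y=\avg_Sy_S$.

(ii) Put $\mu=\avg_S|z^S-1|^2$. Since $|z_i-z_j|\leq|z^{A\cup i}-1|+|z^{A\cup j}-1|$, some $j$ has $\avg_i|z_i-z_j|^2\leq4\mu$. Averaging $|z_j^k-1|\leq|z^S-1|+\sum_{i\in S}|z_i-z_j|$ over $S$ gives $|z_j^k-1|\leq(1+2k)\sqrt\mu$. Take $\zeta$ nearest to $z_j$.

(iii) Let $p$ be the maximum entropy family, and let $p'$ be $\eps$-spread with $d(p')=\lambda$. Then $\sum_S(p_S-p'_S)\beta_S=0$. A summand is at least $\eps|\beta_S|/2$ when $|\beta_S|\geq\log(2/\eps)$, and at least $-\log(2/\eps)$ otherwise. Hence $\avg_S|\beta_S|$ is bounded, and by (i) so is $\avg_i|\beta_i|$.

Fix $i$. By Markov's inequality, all but a fraction $\eps/2$ of the $(k-1)$-sets $A\not\ni i$ have $|\beta_A|\leq C'$, where $C'$ depends only on $k,\eps$. If $\beta_i>C'+\log(2/\eps)$, then
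$$
\lambda_i\geq(1-\eps/2)^2\tbinom{n-1}{k-1}>(1-\eps)\tbinom{n-1}{k-1},
$$
which is false. The lower bound on $\beta_i$ is symmetric.
\end{proof}

\subsection{Highest weight vectors}
Let $V=\CC^n$ and $W=\bigwedge^kV$, with its orthonormal basis $\{e_S\}$. The exterior algebra $\bigwedge W$ has an orthonormal basis of weight vectors $E_K=\bigwedge_{S\in K}e_S$, where $E_K$ has weight $d(K)$. Its character is $\sum_me_m[e_k]$.

Let $\Pi_\lambda$ be the orthogonal projection of $\bigwedge W$ onto the space of highest weight vectors of weight $\lambda$. Then $\Pi_\lambda E_K=0$ unless $d(K)=\lambda$, and
\begin{equation}\label{eq:trace}
a_\lambda=\tr\Pi_\lambda=\sum_{K:\,d(K)=\lambda}\|\Pi_\lambda E_K\|^2 .
\end{equation}
By \cite[\S5.2]{KR}, the summands equal to $1$ are those of the shifted families. We shall estimate the average summand.

\subsection{Three facts about Gaussian vectors}
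Let $\theta$ be a standard Gaussian vector in a Euclidean space. The first two facts follow from the logarithmic Sobolev inequality for uniformly log-concave measures \cite[Chapter 5]{Ledoux}.
\begin{enumerate}
\item[(G1)] If $u$ is real and $1$-Lipschitz, then $\Pr(u(\theta)>\EE u+s)\leq e^{-s^2/2}$ for $s\geq0$.
\item[(G2)] If $u$ is real and $L$-Lipschitz on a convex body $\Omega$, then
$$\EE[e^{u}\mid\Omega]\leq\exp\big(\EE[u\mid\Omega]+L^2/2\big).$$
\end{enumerate}
The third is the tree formula of Brydges--Kennedy and Abdesselam--Rivasseau \cite{BK,AR}; see also \cite[Appendix B]{GK}.
\begin{enumerate}
\item[(G3)] The joint cumulant of complex polynomials $f_1(\theta),\ldots,f_j(\theta)$ is
$$
\kappa(f_1,\ldots,f_j)=\sum_T\int_{[0,1]^{T}}\EE\Big[\prod_{ab\in T}(\nabla_a\cdot\nabla_b)\prod_{a=1}^jf_a(\theta_a)\Big]\,du .
$$
Here $T$ runs over the trees on $[j]$, and $u$ has one coordinate for each edge. The vectors $\theta_1,\ldots,\theta_j$ are jointly Gaussian and each is standard. The covariance of $\theta_a$ with $\theta_b$ is the identity times the minimum of $u$ on the path from $a$ to $b$.
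\end{enumerate}

\section{Which degree sequences are highest weights?}\label{sec:results}

\begin{theorem}\label{thm:positive}
Fix $k\geq3$ and $\delta>0$. If $n$ is sufficiently large and
\begin{equation}\label{eq:depth}
\eps\geq n^{-\frac{2k-5}{6}+\delta},
\end{equation}
then $a_\lambda>0$ for every $\eps$-deep partition $\lambda$.
\end{theorem}

\begin{theorem}\label{thm:formula}
Fix $k\geq3$ and $\eps>0$. Let $\lambda$ be $\eps$-deep, with maximum entropy family $p$. Then, uniformly in $\lambda$ as $n\to\infty$,
\begin{align}
a_\lambda&=e^{H(p)}M(p)\exp\big(O(n^{4-k})\big)\label{eq:first}\\
&=c_\lambda\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i-\lambda_j+w_{ij}}\cdot\exp\big(O(n^{4-k})\big).\label{eq:second}
\end{align}
Moreover, for each $A>0$ there is $q_0=q_0(k,A)$ such that
$$
a_\lambda=e^{H(p)}M(p)\exp\Big(\sum_{q\leq q_0}\gamma_q+O(n^{-A})\Big),
$$
where the $\gamma_q$ are the sums of Gaussian cumulants defined in \eqref{eq:gamma}.
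\end{theorem}

\begin{corollary}\label{cor:almost}
Fix $k\geq6$. Among the partitions in $D_n(k)$ of size divisible by $k$, a fraction $1-O(n^{-1/10})$ have $a_\lambda>0$. In particular, the same holds among the weakly decreasing degree sequences of $k$-families on $[n]$.
\end{corollary}

\begin{remark}
We record the closest earlier work, and the sources of the method.

The known general results on constituents of plethysms mostly concern special shapes. Examples are the extremal constituents \cite{KR,PW}, even partitions \cite{BCI}, and the tomographic cases of \cite{FI}. Asymptotics are known for a fixed outer degree \cite{KM}. For Kronecker coefficients, Pak and Panova \cite{PP} obtained upper bounds from entropy estimates for contingency tables. Slonim \cite{Slonim} recently obtained asymptotics for shapes of nearly maximal dimension, using characters of symmetric groups. We know of no earlier positivity theorem or asymptotic formula for $a_\lambda$ across the interior of $D_n(k)$.

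The maximum entropy Gaussian approximation is due to Barvinok and Hartigan \cite{BH}. Greenhill, Isaev, Makai and McKay \cite[Theorem 1.1]{GIMM} proved it for dense hypergraphs. For fixed $k\geq3$ and bounded $\beta$, their theorem reads
\begin{equation}\label{eq:GIMM}
c_\lambda=\big(1+O(n^{2-k})\big)\frac{k\,e^{H(p)}}{\sqrt{(2\pi)^n\det\Sigma}} .
\end{equation}
We use it only to pass from \eqref{eq:first} to \eqref{eq:second}. Laplace's method on a \emph{fixed} compact group has been applied to tensor powers in \cite{TZ,FW}. The use of (G3) to control a matrix integral goes back to Rivasseau's loop vertex expansion \cite{Riv}.
\end{remark}

All three results come from the following estimate.

\begin{theorem}\label{thm:main}
Fix $k\geq3$ and $\delta>0$, assume \eqref{eq:depth}, and put $\Lambda=\eps^{-3}n^{4-k}$. Let $p$ be any $\eps$-spread fractional family such that $\lambda=d(p)$ is a partition of size divisible by $k$. Then for large $n$ the associated random family $K$ satisfies
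$$
\EE\|\Pi_\lambda E_K\|^2=M(p)\,e^{O(\Lambda)} .
$$
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:positive} and~\ref{thm:formula}]
Theorem~\ref{thm:main} gives $\Pi_\lambda\neq0$, which is Theorem~\ref{thm:positive}.

For fixed $\eps$, Proposition~\ref{prop:average}(iii) shows that the maximum entropy family is $\eps'$-spread for a fixed $\eps'>0$. So Theorem~\ref{thm:main} applies to it, with $\delta=1/7$ and $\Lambda=O(n^{4-k})$. Each family with degree sequence $\lambda$ has probability
$$
e^{\sum_i\beta_i\lambda_i}\prod_S(1-p_S)=e^{-H(p)}.
$$
Thus \eqref{eq:trace} gives $\EE\|\Pi_\lambda E_K\|^2=e^{-H(p)}a_\lambda$. This proves \eqref{eq:first}, and \eqref{eq:second} follows from \eqref{eq:GIMM}. The full expansion follows from the sharper form \eqref{eq:final} of Theorem~\ref{thm:main} and the bound \eqref{eq:gammabound}, in which $\eta=O(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
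Let $D_t$ be $D_n(k)$ dilated by $t$ about its center, and let $\mathcal C$ be the cone of weakly decreasing vectors. The center is a constant vector, so $\mathcal C\cap D_t$ has volume $vt^n$ with $v$ independent of $t$. The centered polytope has support function $\frac12\sum_S|y_S|$. By Proposition~\ref{prop:average}(i) it therefore contains a centered cube of side $c_kn^{k-1}$.

Let $\mathcal L$ be the lattice of integer vectors with sum divisible by $k$. Its translates of $F=[0,k)\times[0,1)^{n-1}$ tile $\R^n$. If $\lambda\in\mathcal L\cap\mathcal C\cap D_1$, then
$$
\lambda+F+(n,n-1,\ldots,1)\subseteq\mathcal C\cap D_{1+O(n^{2-k})}.
$$
So there are at most $(v/k)(1+O(n^{2-k}))^n$ such $\lambda$.

Conversely, if $x\in\mathcal C$, then $x+(k,0,\ldots,0)\in\lambda+F$ for some $\lambda\in\mathcal L\cap\mathcal C$ with $\|\lambda-x\|_\infty\leq k$. So there are at least $(v/k)(1-2\eps-O(n^{1-k}))^n$ partitions that are $\eps$-deep. Now take $\eps=n^{-11/10}$, which satisfies \eqref{eq:depth} with $\delta=1/15$ when $k\geq6$.
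\end{proof}

\begin{example}
For a rectangle $\lambda=(d^n)$, the number $a_\lambda$ is the dimension of the space of $SL_n$-invariants in $\bigwedge^{nd/k}\bigwedge^k\CC^n$. Here every $p_S$ equals $\alpha=d/\binom{n-1}{k-1}$, every $w_{ij}$ equals $w=\alpha(1-\alpha)\binom{n-2}{k-1}$, and $\det\Sigma=w^nk(n-1)/(n-k)$. If $k$ divides $nd$ and $\alpha$ stays away from $0$ and $1$, then
$$
a_{(d^n)}=\sqrt{\frac{k(n-k)}{n-1}}\;\frac{1!\,2!\cdots(n-1)!}{(2\pi)^{n/2}\,w^{n^2/2}}\;\big(\alpha^\alpha(1-\alpha)^{1-\alpha}\big)^{-\binom nk}\,e^{O(n^{4-k})}.
$$
\end{example}

\section{An integral over the unitary group}\label{sec:integral}

In Sections~\ref{sec:integral}--\ref{sec:far}, $p,\lambda,\eps$ are as in Theorem~\ref{thm:main}. The letters $C,c$ denote positive constants that depend only on $k,\delta$ and may change between occurrences. Put
$$
r=n^{3/4},\qquad\eta=\Lambda^{1/2}/r,\qquad\tau^{-2}=\frac\eps2\binom{n-2}{k-1}.
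$$
Condition \eqref{eq:depth} says that $\eta\leq n^{-3\delta/2}$. Substituting the definitions gives
\begin{equation}\label{eq:scales}
n^{2k+1}\tau^6\leq C\Lambda,\quad n^{k+2}\tau^4\leq C\Lambda,\quad n^3\tau^2\leq C\Lambda,\quad r\tau\leq C\eta .
\end{equation}

Write $\|\cdot\|_s$ for the Schatten $s$-norm. Let $\rho(g)$ denote the action of $g\in\Un$ on $W$, and let $X(Z)$ denote the Lie algebra action of an $n\times n$ matrix $Z$ on $W$. The operator $X(Z)$ is the restriction to $W\subset V^{\otimes k}$ of a sum of $k$ operators $1\otimes\cdots\otimes Z\otimes\cdots\otimes1$. Hence
\begin{equation}\label{eq:schatten}
\|X(Z)\|_s\leq kn^{(k-1)/s}\|Z\|_s\qquad(1\leq s\leq\infty).
\end{equation}

\subsection{The integrand}
Let $P$ be the diagonal operator on $W$ with entries $p_S$. Let $P_l$ be the projection of $V$ onto its first $l$ coordinates, and put $\lambda_{n+1}=0$. Define
$$
f(g)=\det\big(1+P(\rho(g)-1)\big)\prod_{l=1}^n\det\big(1+P_l(g^{-1}-1)\big)^{\lambda_l-\lambda_{l+1}} .
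$$

\begin{proposition}\label{prop:integral}
Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and let $dg$ be the Haar probability measure. Then
$$
\EE\|\Pi_\lambda E_K\|^2=\dim V_\lambda\int_{\Un}f(g)\,dg .
$$
Also $f(\zeta g)=f(g)$ whenever $\zeta^k=1$.
\end{proposition}

\begin{proof}
A unit highest weight vector $v\in V_\lambda$ is a tensor product of vectors $e_1\wedge\cdots\wedge e_l$. So the product over $l$, which is a product of leading principal minors of $g^{-1}$, equals $\overline{\langle gv,v\rangle}$. Schur orthogonality gives $\Pi_\lambda=\dim V_\lambda\int\overline{\langle gv,v\rangle}\,g\,dg$.

Next, $\langle gE_K,E_K\rangle$ is the principal minor of $\rho(g)$ indexed by $K$. By multilinearity in the rows, its expectation is $\det(1-P+P\rho(g))$. The last assertion holds because $\rho(\zeta)=1$ and $k$ divides $|\lambda|$.
\end{proof}

For a diagonal matrix $D$ with entries $d_a\in[0,1]$, define
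$$
Q_D(Z)=\frac12\sum_{a,b}\big(d_a(1-d_b)+d_b(1-d_a)\big)|Z_{ab}|^2 .
$$
The weights are symmetric, so $Q_D(A+\ii B)=Q_D(A)+Q_D(B)$ for Hermitian $A,B$. Since $p$ is $\eps$-spread, $\frac\eps2\|\cdot\|_2^2\leq Q_P\leq\frac12\|\cdot\|_2^2$.

\begin{proposition}\label{prop:det}
For unitary $u$ one has $|\det(1+D(u-1))|\leq\exp\big(-\frac12Q_D(u-1)\big)$.
\end{proposition}

\begin{proof}
Put $Z=u-1$ and $B=1+D^{1/2}ZD^{1/2}$, which has the same determinant as $1+DZ$. Apply $x\leq e^{x-1}$ to the eigenvalues of $B^*B$. Unitarity gives $2\operatorname{Re}Z_{aa}=-\sum_b|Z_{ab}|^2$, so
$$
\log|\det B|^2\leq\tr(B^*B-1)=-\sum_{a,b}d_a(1-d_b)|Z_{ab}|^2 .
$$
Replacing $u$ by $u^*$ does not change $|\det B|$, and it exchanges $|Z_{ab}|$ with $|Z_{ba}|$. Average the two bounds.
\end{proof}

\subsection{The Gaussian approximation}
Put
$$
Q(Z)=Q_P(X(Z))+\sum_l(\lambda_l-\lambda_{l+1})Q_{P_l}(Z).
$$
The nonzero entries of $X(Z)$ are $\sum_{i\in S}Z_{ii}$ in position $(S,S)$, and $\pm Z_{ij}$ in position $(A\cup i,A\cup j)$. Also $\lambda_i-\lambda_j=\sum_A(p_{A\cup i}-p_{A\cup j})$. Writing $z$ for the diagonal of $Z$, we get
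$$
Q(Z)=z^*\Sigma z+\sum_{i<j}(\lambda_i-\lambda_j+w_{ij})\big(|Z_{ij}|^2+|Z_{ji}|^2\big).
$$
The same entries give $\|X(Z)\|_2^2=\binom{n-2}{k-1}\|Z\|_2^2+\binom{n-2}{k-2}|\tr Z|^2$. Therefore
\begin{equation}\label{eq:Qbounds}
\tau^{-2}\|Z\|_2^2\leq Q_P(X(Z))\leq Q(Z)\leq Cn^{k-1}\|Z\|_2^2 .
\end{equation}

Write $g=e^{\ii\theta}$ with $\theta$ Hermitian, having eigenvalues $\theta_1,\ldots,\theta_n\in(-\pi,\pi]$. Let $d\theta$ be Lebesgue measure in the diagonal entries and the real and imaginary parts of the entries above the diagonal. Then $dg=\omega_nJ(\theta)\,d\theta$, where
$$
J(\theta)=\prod_{a<b}\left(\frac{\sin((\theta_a-\theta_b)/2)}{(\theta_a-\theta_b)/2}\right)^2,\qquad\omega_n^{-1}=\prod_{j=1}^n\frac{2\pi^j}{(j-1)!}.
$$
The factors of $\omega_n^{-1}$ are the volumes of the spheres $\mathrm U_j/\mathrm U_{j-1}$. Put
\begin{equation}\label{eq:Gamma}
\Gamma=\omega_n\int e^{-Q(\theta)/2}\,d\theta=\frac{1!\,2!\cdots(n-1)!}{\sqrt{(2\pi)^n\det\Sigma}\,\prod_{i<j}(\lambda_i-\lambda_j+w_{ij})}.
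\end{equation}
By Weyl's dimension formula,
\begin{equation}\label{eq:M}
M(p)=k\,\Gamma\dim V_\lambda .
\end{equation}
So we must compare $\int f\,dg$ with $k\Gamma$.

On complex matrices we use the two norms
$$
|Z|=Q(Z)^{1/2},\qquad N(Z)=\|Z\|_4/\tau .
$$
By \eqref{eq:Qbounds}, $N(Z)\leq|Z|\leq n^CN(Z)$. From now on, $\EE$ and $\Pr$ refer to a Hermitian matrix $\theta$ that is standard Gaussian for the norm $|\cdot|$.

By \eqref{eq:Qbounds}, the covariance of $\theta/\tau$ is dominated by that of the Gaussian unitary ensemble with entries of variance $1$. For that ensemble the expected trace of the fourth power is $2n^3+n$. Jensen's inequality then gives $\EE N\leq2r$, and (G1) gives
\begin{equation}\label{eq:tail}
\Pr(N>2r+s)\leq e^{-s^2/2}\quad(s\geq0),\qquad\EE N^q\leq(Cr)^q\quad(q\leq r^2).
\end{equation}
Let $\Omega$ be the symmetric convex body of Hermitian matrices with $N(\theta)\leq4r$. On it, $\|\theta\|_\infty\leq4r\tau=o(1)$.

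\section{Near the identity}\label{sec:near}

\subsection{The remainder}
For $B$ Hermitian and small,
\begin{equation}\label{eq:logdet}
\tr\log\big(1+D(e^{\ii B}-1)\big)=\ii\tr(DB)-\tfrac12Q_D(B)+(\text{terms of degree}\geq3).
\end{equation}
Apply this to each factor of $f(e^{\ii\theta})$. The linear terms are $\ii\sum_i\lambda_i\theta_{ii}$ from the first factor and its negative from the others, so they cancel. Hence on $\Omega$
$$
f(e^{\ii\theta})J(\theta)=\exp\big(-\tfrac12Q(\theta)+R(\theta)\big),\qquad R=\sum_{d\geq2}R_d,
$$
where $R_d$ is a homogeneous polynomial of degree $d$. Write $R_d[Z_1,\ldots,Z_d]$ for the associated symmetric complex multilinear form, and put $x_+=\max(x,0)$.

\begin{proposition}\label{prop:remainder}
For all $d\geq2$,
\begin{equation}\label{eq:Ra}
|R_d[Z_1,\ldots,Z_d]|\leq C^d\Lambda^{1/2}\eta^{(d-3)_+}\,|Z_1|\prod_{a=2}^d\frac{N(Z_a)}{r}.
\end{equation}
For even $d$,
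\begin{equation}\label{eq:Rb}
|R_d(\theta)|\leq C^d\Lambda\,\eta^{(d-4)_+}\big(N(\theta)/r\big)^d .
\end{equation}
\end{proposition}

\begin{proof}
Write $R_d=F_d+J_d$, where $F_d$ comes from $\log f$ and $J_d$ from $\log J$. Thus $F_2=0$.

The degree $d$ part of \eqref{eq:logdet} is a combination of traces of words in $D$ and $B$, each with $d$ letters $B$. The sum of the absolute values of the coefficients is at most the coefficient of $x^d$ in $-\log(2-e^x)$, which is at most $C^d$. Apply H\"older's inequality for Schatten norms with exponents $(2,4,4,\infty,\ldots)$, or with $(4,4,4,4,\infty,\ldots)$. Together with \eqref{eq:schatten} and $\sum_l(\lambda_l-\lambda_{l+1})=\lambda_1\leq n^{k-1}$, this gives
\begin{align*}
|F_d[Z_1,\ldots,Z_d]|&\leq C^dn^{k-1}\|Z_1\|_2\prod_{a\geq2}\|Z_a\|_4&&(d\geq3),\\
|F_d(\theta)|&\leq C^dn^{k-1}\|\theta\|_4^d&&(d\geq4).
\end{align*}

Next, $\log J=\tr h(\ad\theta)$ with $h(x)=\log\frac{\sin(x/2)}{x/2}$. We have $\|\ad Z\|_s\leq2n^{1/s}\|Z\|_s$ and $\|Z\|_2\leq n^{1/4}\|Z\|_4$. H\"older's inequality with exponents $(2,2,\infty,\ldots)$ gives
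$$
|J_d[Z_1,\ldots,Z_d]|\leq C^dn^{5/4}\|Z_1\|_2\prod_{a\geq2}\|Z_a\|_4,\qquad|J_d(\theta)|\leq C^dn^{3/2}\|\theta\|_4^d .
$$

Now substitute $\|Z_1\|_2\leq\tau|Z_1|$ and $\|Z\|_4=r\tau\cdot N(Z)/r$. Apart from $C^d$, the constants obtained in \eqref{eq:Ra} are $n^{k+1/2}\tau^3(r\tau)^{d-3}$ and $n^2\tau^2(r\tau)^{d-2}$. Those obtained in \eqref{eq:Rb} are $n^{k+2}\tau^4(r\tau)^{d-4}$ and $n^3\tau^2(r\tau)^{d-2}$. All four are bounded as required by \eqref{eq:scales}.
\end{proof}

\subsection{Cumulants}
Define
\begin{equation}\label{eq:gamma}
\gamma_q=\sum_{j\geq1}\frac1{j!}\sum_{d_1+\cdots+d_j=q}\kappa(R_{d_1},\ldots,R_{d_j}).
\end{equation}
Then $\EE\,e^{R(t\theta)}=\exp\sum_q\gamma_qt^q$ as \emph{formal} power series in $t$, the expectation being taken coefficientwise. Since $f(g^{-1})=\overline{f(g)}$, the polynomial $R_d$ is real for even $d$ and imaginary for odd $d$. So $\gamma_q$ is real, and it vanishes for odd $q$.

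\begin{proposition}
For $q\leq r^2$,
\begin{equation}\label{eq:gammabound}
|\gamma_q|\leq C^q\Lambda\,\eta^{(q/3-2)_+}.
\end{equation}
\end{proposition}

\begin{proof}
The term $j=1$ vanishes for odd $q$. For even $q$ it obeys the bound, by \eqref{eq:Rb} and \eqref{eq:tail}.

Let $j\geq2$, and use (G3). Consider a tree with vertex degrees $m_1,\ldots,m_j$, so that $\sum_a(m_a-1)=j-2$. We may assume $m_a\leq d_a$ for all $a$. The tree places at the vertex $a$ the $m_a$th derivative of $R_{d_a}$ at $\theta_a$, and contracts these multilinear forms along its edges. Define the norm of a form as its largest absolute value on complex vectors with $|\cdot|\leq1$. By \eqref{eq:Ra} and $N\leq|\cdot|$, the form at $a$ has norm at most
$$
m_a!\,C^{d_a}\Lambda^{1/2}\eta^{(d_a-3)_+}\,r^{1-m_a}\big(N(\theta_a)/r\big)^{d_a-m_a}.
$$

The contraction along a tree is at most the product of these norms. Indeed, a leaf carries a vector whose length is its norm, so one can insert it into the neighboring form and induct. Each $\theta_a$ is standard Gaussian, so H\"older's inequality and \eqref{eq:tail} bound the contribution of the tree by
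$$
C^q\Lambda\,\eta^{\,j-2+\sum_a(d_a-3)_+}\prod_am_a! .
$$
Here we used $\Lambda^{j/2}r^{2-j}=\Lambda\eta^{j-2}$. The exponent of $\eta$ equals $\sum_a\max(1,d_a-2)-2$, which is at least $(q/3-2)_+$.

There are $(j-2)!/\prod_a(m_a-1)!$ trees with the given degrees, and at most $4^j$ choices of degrees. As $\prod_am_a\leq4^j$, the sum of $\prod_am_a!$ over all trees is at most $16^j(j-2)!$. Finally, $q$ has at most $2^q$ compositions.
\end{proof}

\subsection{From the formal series to the integral}
Put
$$
q_*=\lfloor r^2/\log^2n\rfloor,\qquad\gamma(t)=\sum_{q\leq q_*}\gamma_qt^q .
$$
Then $\Lambda=o(q_*)$. Since $\eta\to0$, the bound \eqref{eq:gammabound} gives $|\gamma(t)|\leq C\Lambda$ for $|t|\leq4$.

\begin{proposition}\label{prop:near}
$\displaystyle\int_{\exp(\ii\Omega)}f\,dg=\Gamma\,e^{\gamma(1)}\big(1+O(e^{-q_*})\big)$.
\end{proposition}

\begin{proof}
The integral equals $\Gamma I(1)$, where $I(t)=\EE\big[e^{R(t\theta)}\mathbf 1_\Omega\big]$. By \eqref{eq:Ra}, the function $I$ is holomorphic near the disc $|t|\leq4$.

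\medskip\noindent{\bf A bound on the disc.}
For $|t|\leq4$, the bound \eqref{eq:Ra} shows that $\operatorname{Re}R(t\theta)$ is $C\Lambda^{1/2}$-Lipschitz on $\Omega$. The terms of odd degree have mean zero on $\Omega$. So by \eqref{eq:Rb} its conditional mean on $\Omega$ is $O(\Lambda)$. Thus (G2) gives $|I(t)|\leq e^{C\Lambda}$.

\medskip\noindent{\bf The low-order coefficients.}
By \eqref{eq:Ra} we have the crude bound $|R_d(\theta)|\leq(n^CN(\theta))^d$. Hence the coefficient of $t^q$ in $e^{R(t\theta)}$ has absolute value at most $(2n^CN(\theta))^q$. By \eqref{eq:tail} we have $\Pr(\theta\notin\Omega)\leq e^{-2r^2}$. For $q\leq q_*$, the Cauchy--Schwarz inequality and \eqref{eq:tail} now show that the coefficients of $t^q$ in $I(t)$ and in the formal series $\EE\,e^{R(t\theta)}$ differ by at most
$$
n^{Cq}e^{-r^2}\leq e^{-r^2/2}.
$$
Up to order $q_*$, the formal series agrees with $e^{\gamma(t)}$.

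\medskip\noindent{\bf Conclusion.}
Write $I(t)e^{-\gamma(t)}-1=\sum_qh_qt^q$. The Taylor coefficients of $e^{-\gamma(t)}$ are at most $e^{C\Lambda}$, by Cauchy's estimate. So $|h_q|\leq(q_*+1)e^{C\Lambda-r^2/2}$ for $q\leq q_*$. For $q>q_*$, Cauchy's estimate on $|t|=4$ gives $|h_q|\leq2e^{C\Lambda}4^{-q}$. Since $\Lambda=o(q_*)$, we obtain $\sum_q|h_q|=O(e^{-q_*})$.
\end{proof}

\section{Away from the roots of unity}\label{sec:far}

\begin{proposition}\label{prop:far}
The integral of $|f|$ over the complement of $\bigcup_{\zeta^k=1}\zeta\exp(\ii\Omega)$ is at most $\Gamma e^{-r^2/3}$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: a first localization.}
Proposition~\ref{prop:det} gives $|f(g)|\leq\exp(-\frac\eps4\|\rho(g)-1\|_2^2)$. Apply Proposition~\ref{prop:average}(ii) to the eigenvalues of $g$. This yields
$$
|f(g)|\leq\exp\Big(-c\,\tau^{-2}\min_{\zeta^k=1}\|g-\zeta\|_2^2\Big).
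$$
By \eqref{eq:Gamma}, $\Gamma\geq e^{-Cn^2\log n}$. Put $b=C_1n\tau\sqrt{\log n}$ with $C_1$ a large constant. The $g$ at distance more than $b$ from every $\zeta$ then contribute at most $\Gamma e^{-n^2}$. Since $f(\zeta g)=f(g)$, it remains to treat $\mathcal B\setminus\exp(\ii\Omega)$, where
$$
\mathcal B=\{g:\|g-1\|_2\leq b\}.
$$

\medskip\noindent{\bf Step 2: a sharp pointwise bound.}
For $g=e^{\ii\theta}\in\mathcal B$, put $Y=\sin\theta$ and $Y'=1-\cos\theta$, so that $Z=g-1=\ii Y-Y'$. We claim that
\begin{equation}\label{eq:pointwise}
|f(g)|\leq\exp\Big(-\tfrac12Q(Y)-\tfrac18\tau^{-2}\|Y'\|_2^2+C\Lambda\log^2n\Big).
\end{equation}

Expanding $(1+Z)^{\otimes k}$ gives $\rho(g)-1=X(Z)+E_1+\ii E_2$. Here $E_1,E_2$ are Hermitian and collect the terms with at least two factors $Z$. A term with $s$ such factors has $2$-norm at most $n^{(k-s)/2}\|Z\|_2^s$, and $\|Z\|_2\leq\min(b,2\sqrt n)$. The skew-Hermitian part of $Z\otimes Z$ is $-\ii(Y\otimes Y'+Y'\otimes Y)$. Therefore
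$$
\|E_1\|_2\leq Cn^{(k-2)/2}b^2,\qquad\|E_2\|_2\leq C\big(n^{(k-2)/2}b\|Y'\|_2+n^{(k-3)/2}b^3\big).
$$
We have $Q_P(\rho(g)-1)=Q_P(X(Y)+E_2)+Q_P(X(Y')-E_1)$. By \eqref{eq:schatten} and \eqref{eq:Qbounds},
\begin{align*}
Q_P(X(Y)+E_2)&\geq Q_P(X(Y))-Cn^{k-3/2}b^2\|Y'\|_2-Cn^{k-2}b^4,\\
Q_P(X(Y')-E_1)&\geq\tfrac12\tau^{-2}\|Y'\|_2^2-Cn^{k-2}b^4 .
\end{align*}
The cross term satisfies
$$
Cn^{k-3/2}b^2\|Y'\|_2\leq\tfrac14\tau^{-2}\|Y'\|_2^2+C\tau^2n^{2k-3}b^4 .
$$
By \eqref{eq:scales}, both $n^{k-2}b^4$ and $\tau^2n^{2k-3}b^4$ are at most $C\Lambda\log^2n$. Finally $Q_{P_l}(g^{-1}-1)\geq Q_{P_l}(Y)$. Proposition~\ref{prop:det}, applied to each factor of $f$, now gives \eqref{eq:pointwise}.

\medskip\noindent{\bf Step 3: changing variables to $Y$.}
Away from a null set, the map $g\mapsto Y$ is at most $2^n$-to-one, since there are two choices for each eigenvalue. Comparing the Weyl integration formulas for unitary and for Hermitian matrices gives
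$$
dg=\omega_n\mathcal J\,dY,\qquad\mathcal J=\prod_{i,j=1}^n\Big|\cos\frac{\theta_i+\theta_j}2\Big|^{-1}.
$$
We shall use that $\|g-1\|_2\leq2b$ implies
\begin{equation}\label{eq:thetasum}
\sum_{i,j}(\theta_i^2+\theta_j^2)\leq Cnb^2\leq C\Lambda\log n .
\end{equation}

\medskip\noindent{\bf Case 1.} $\|\theta\|_\infty\leq\frac12$.

Here $g\mapsto Y$ is injective, and $\log\mathcal J\leq C\Lambda\log n$ by \eqref{eq:thetasum}. Since $\theta\notin\Omega$, we have $N(Y)\geq\frac34N(\theta)>3r$. By \eqref{eq:pointwise} and \eqref{eq:tail}, this case contributes at most $\Gamma\exp(C\Lambda\log^2n-r^2/2)$.

\medskip\noindent{\bf Case 2.} $\|\theta\|_\infty>\frac12$.

Now $\|Y'\|_2\geq c$, so \eqref{eq:pointwise} contains a factor $e^{-c\tau^{-2}}$. By \eqref{eq:scales}, this is at most $e^{-cr^2/\eta^2}$. It therefore suffices to prove
\begin{equation}\label{eq:rotate}
\int_{\mathcal B}e^{-Q(Y)/2}\,dg\leq C\,2^ne^{C\Lambda\log^2n}\,\Gamma .
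\end{equation}

To avoid the singularities of $\mathcal J$, let $\mathcal B^*$ consist of the $g$ with $\|g-1\|_2\leq2b$ and $|\cos\frac{\theta_i+\theta_j}2|\geq n^{-k-4}$ for all $i,j$. Take $g\in\mathcal B$, and replace it by $e^{\ii t}g$ with $0\leq t\leq n^{-k-1}$. This moves $g$ and $Y$ by at most $t\sqrt n\leq b$ in the $2$-norm. By \eqref{eq:Qbounds} it changes $Q(Y)$ by $O(1)$.

The values of $t$ for which some cosine is too small have measure $O(n^{-k-2})$. So $e^{\ii t}g\in\mathcal B^*$ for at least half of all $t$. Averaging over $t$ and using the invariance of $dg$ gives
$$
\int_{\mathcal B}e^{-Q(Y)/2}\,dg\leq C\int_{\mathcal B^*}e^{-Q(Y)/2}\,dg .
$$
On $\mathcal B^*$ we have $-\log|\cos\frac{\theta_i+\theta_j}2|\leq C(\theta_i^2+\theta_j^2)\log n$, as one sees by treating $\theta_i^2+\theta_j^2\leq1$ and $\theta_i^2+\theta_j^2>1$ separately. By \eqref{eq:thetasum}, $\log\mathcal J\leq C\Lambda\log^2n$ there. Changing variables to $Y$ proves \eqref{eq:rotate}.

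Both $n$ and $\Lambda\log^2n$ are $o(r^2)$, so the contributions add up to at most $\Gamma e^{-r^2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $k$ sets $\zeta\exp(\ii\Omega)$ are disjoint, and $f$ has the same integral over each. Combine Propositions~\ref{prop:integral}, \ref{prop:near} and~\ref{prop:far} with \eqref{eq:M}. Since $\gamma(1)=O(\Lambda)=o(r^2)$, the random family $K$ satisfies
\begin{equation}\label{eq:final}
\EE\|\Pi_\lambda E_K\|^2=M(p)\,e^{\gamma(1)}\big(1+O(e^{-q_*})\big).
\end{equation}
Finally $e^{-q_*}=O(\Lambda)$, because $\Lambda\geq n^{4-k}$.
\end{proof}

\section{Complements and open problems}

\begin{remark}(Computation)
For fixed $q$, the polynomial $R_q$ has $n^{O(1)}$ coefficients. So Wick's formula evaluates $\gamma_q$ from $p$ in $n^{O(1)}$ arithmetic operations. Given the maximum entropy family, Theorem~\ref{thm:formula} thus determines $a_\lambda$ with relative error $O(n^{-A})$ in polynomially many operations, for every $k\geq3$.
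\end{remark}

\begin{remark}(Other plethysms)
Let $\nu$ be any partition of $k\geq3$. Theorem~\ref{thm:positive} also holds for $e_m[s_\nu]$, if $\chi_S$ is replaced by the contents of the column-strict tableaux of shape $\nu$ with entries in $[n]$.

To see this, take $W=V_\nu\subset V^{\otimes k}$, with an orthonormal basis of weight vectors. The bounds \eqref{eq:schatten} and $\lambda_1\leq Cn^{k-1}$, and the upper bound in \eqref{eq:Qbounds}, use only this inclusion. The lower bounds on $\|X(Z)\|_2$ and $\|\rho(g)-1\|_2$ persist, because every $\chi_S$ is a weight of $V_\nu$. The exact value of $\Gamma$ changes. However, the positivity proof needs only $\Gamma\geq e^{-Cn^2\log n}$, which follows from \eqref{eq:Qbounds}.

For odd $k$, the involution $s_\lambda\mapsto s_{\lambda'}$ takes $e_m[s_\nu]$ to $h_m[s_{\nu'}]$. In particular, for odd $k$, Theorems~\ref{thm:positive} and~\ref{thm:formula} describe the coefficient of $s_{\lambda'}$ in the Foulkes plethysm $h_m[h_k]$.
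\end{remark}

Our results say nothing about the boundary layer excluded by \eqref{eq:depth}, which contains the very sparse degree sequences. We do not claim that the exponent in \eqref{eq:depth} is optimal.

\begin{openproblem}
What is the least depth that forces $a_\lambda>0$? Is it still true for $k=3,4,5$ that almost every weakly decreasing degree sequence has $a_\lambda>0$?
\end{openproblem}

\end{document}
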